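\documentclass[twoside,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=100pt]{geometry}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\Real}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PT}{\Phi^{\mathrm{T}}}
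\newcommand{\PTT}{\Phi^{\mathrm{TT}}}
\newcommand{\DIP}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\begin{document}

\title[Local extremality of Dirac determinants]{A short proof of local extremality for determinants of Dirac operators in even and odd dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J52, 58J40}

\begin{abstract}
Let $D$ be the Dirac operator of a closed Riemannian spin manifold $(M^n,g)$. M\o ller computed the leading symbol of the Hessian, with respect to the metric, of the zeta function of $D^2$. He deduced that a stationary metric is a local maximum of $(-1)^{\lfloor n/2\rfloor}\det D^2$, apart from gauge directions and finitely many others. We give a short, self-contained proof of both theorems.

The pseudodifferential structure of the Hessian comes from one contour shift, and its leading symbol from one Gaussian integral. Extremality then follows from a G\aa rding inequality, with no use of log-polyhomogeneous operators.
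\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$ be a closed manifold with a fixed spin structure. Each Riemannian metric $g$ has a Dirac operator $D_g$, and the zeta regularized product of the nonzero eigenvalues of $D_g^2$ defines a functional
\[
g\longmapsto\det D_g^2
\]
on the space of metrics. In physics its logarithm is, up to a factor, the effective action of a free fermion. In geometry one hopes that its extremals single out distinguished metrics.

Inside a conformal class, determinants of conformally covariant operators obey formulas of Polyakov type. These have led to sharp extremal theorems in dimensions $2$, $4$ and $6$ (\cite{OPS}, \cite{CY}, \cite{Br}), and to Branson's conjecture that the even-dimensional round spheres are alternately maxima and minima. Across conformal classes one studies instead the stability operator, which represents the Hessian in the $L^2$ inner product. Okikiolu used it to find local extremals in odd dimensions \cite{Ok1}. She then showed that for geometric Laplacians on tensor bundles the stability operator of the zeta function is pseudodifferential, and gave a general formula for its leading symbol (\cite{Ok2}; see also \cite{OW}).

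M\o ller \cite{Mo} carried this over to the Dirac operator. Apart from gauge directions and finitely many others, he found the following behavior at every stationary metric in dimension $n\geq3$.
\begin{center}
\begin{tabular}{lcccc}
\toprule
$n \bmod 4$ & $0$ & $1$ & $2$ & $3$\\
\midrule
$\det D^2$ & local max. & local max. & local min. & local min.\\
\bottomrule
\end{tabular}
\end{center}
His proof has three parts. It transfers the analysis of \cite{Ok2} to spinors, it evaluates Okikiolu's formula by a long computation of Clifford traces, and it develops a spectral theory of hypoelliptic log-polyhomogeneous operators for the even-dimensional case. We know of no other proof. The rigidity theorem of M\o ller and \O rsted \cite{MO} gives sharper results on spheres, but its application to $D^2$ takes the leading symbol as an input.

Here we replace each of the three parts by a short argument. No result of \cite{Mo} or \cite{Ok2} is used. We quote only the Bourguignon--Gauduchon formula, standard properties of heat kernels, and the classical pseudodifferential calculus including complex powers.

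\subsection{Statement of the results and outline of the proof}
We assume throughout that
\begin{equation}\label{stable}
\dim\ker D_{g'}\ \text{is constant for all metrics $g'$ near $g$.}
\end{equation}
Scaling does not change the kernel, so it is enough to require this for metrics of the same volume as $g$. Put $P=D^2$, $\nu=\lfloor n/2\rfloor$ and $S=s-n/2$. Let $\zeta(s)=\sum\lambda^{-s}$, summed over the nonzero eigenvalues of $P$, so that $\det P=e^{-\zeta'(0)}$. The modified zeta function
\[
\cZ(s)=\frac{1}{\Gamma(S)}\Big(\Gamma(s)\zeta(s)+\frac{\dim\ker P}{s}\Big)
\]
is entire. For a functional $F$ of the metric and $k\in C^\infty(S^2M)$, set $\Hess F(k,k)=\partial_t^2F(g+tk)|_{t=0}$. We write $\DIP{\cdot}{\cdot}$ for the $L^2$ pairing, extended bilinearly, and use $g$ to identify symmetric tensors with endomorphisms. Let $\Pi_\xi^\perp$ be the orthogonal projection onto $\xi^\perp$, and let
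\[
C(s)=2^{\nu-2}(4\pi)^{-n/2}\,\frac{\Gamma(1-S)^2}{\Gamma(2-2S)}.
\]

\begin{maintheorem}\label{thm:symbol}
For $S\notin\{1,2,\dots\}$ we have $\Hess\cZ(s)(k,k)=\DIP{T_sk}{k}$, where $T_s=U_s+V_s$ is symmetric and $U_s$, $V_s$ are classical pseudodifferential operators of orders $n-2s$ and $2$. For $\Real s<n/2-1$, the leading symbol of $U_s$ is the symmetric endomorphism $u_s(x,\xi)$ of $S^2_xM$ given by
\[
\langle K,u_s(x,\xi)K\rangle=C(s)|\xi|^{n-2s}\Big\{(2s-n+1)\tr\big((K\Pi_\xi^\perp)^2\big)+\big(\tr K\Pi_\xi^\perp\big)^2\Big\}.
\]
\end{maintheorem}

The infinitesimal diffeomorphisms and conformal changes are $\mathrm{diff}_g=\{L_Xg\}$ and $\mathrm{conf}_g=\{\varphi g\}$. We work on the slice
\[
\cS=\begin{cases}
\mathrm{diff}_g^\perp=\{k:\diverg k=0\},& n\text{ even},\\
(\mathrm{conf}_g+\mathrm{diff}_g)^\perp=\{k:\diverg k=0,\ \tr k=0\},& n\text{ odd}.
\end{cases}
\]
Local extremality has the same meaning below as in \cite{Mo}.

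\begin{maintheorem}\label{thm:extremal}
Let $n\geq3$, and let $g$ be stationary for $\det D^2$ under volume preserving variations. Then there is a finite-dimensional space $\cV\subset C^\infty(S^2M)$ with the following property. If $g_t$ is a smooth curve of metrics of constant volume with $g_0=g$ and $0\neq\dot g_0\in\cS\cap\cV^\perp$, then
\[
(-1)^\nu\det D_{g_t}^2<(-1)^\nu\det D_g^2\qquad\text{for small }t\neq0.
\]
\end{maintheorem}

\begin{corollary}\label{cor:zeta}
Let $n\geq4$ be even and let $g$ be stationary for $\zeta(0)$. Then the same conclusion holds for $(-1)^\nu\zeta(0)$, with $(\mathrm{conf}_g+\mathrm{diff}_g)^\perp$ in place of $\cS$.
\end{corollary}

The round spheres satisfy the hypotheses. Nearby metrics have positive scalar curvature, hence no harmonic spinors, and the gradient of either functional is a rotation invariant tensor, hence a constant multiple of $g$.

The proof has three steps.

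\emph{Structure.} As in \cite{Ok2}, we start from Duhamel's formula, whose main term is a product of two heat kernels, and we read off the leading symbol from Euclidean space. The difference is that we never expand this product. We rescale it at the shorter of its two times, in the manner of Melrose's heat calculus \cite[Ch.~7]{Me}, and it becomes a single Schwartz function. One contour shift then produces $U_s$, $V_s$ and all remainder estimates (Lemma \ref{lem:mellin}). This lemma is a variant of the singular asymptotics lemma of Br\"uning and Seeley \cite{BS} and of Melrose's push-forward theorem; see \cite{GG}.

\emph{The symbol.} Diffeomorphism invariance forces $u_s$ to vanish on gauge directions. This was noted in \cite{OW} as a feature of the final formula, and we use it before computing. For $K\xi=0$, what remains is a one-loop Gaussian integral of a kind familiar in physics (\cite{BV}, \cite{CZ}; transverse traceless perturbations of $D$ on $\R^4$ are treated in \cite{KLV}).

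\emph{Extremality.} We write the Hessian of $\zeta(s)$ in terms of powers of a Laplacian before differentiating in $s$. The logarithm that appears in even dimensions then sits in a term that is bounded below, and that term can be discarded. The space $\cV$ is spanned by low eigentensors of the Laplacian, so no spectral theory of the stability operator is needed.

\section{Dirac operators and heat traces under change of metric}\label{sec:heat}

Let $g_t=g+tk$, and let a dot denote $\partial_t$ at $t=0$. Bourguignon and Gauduchon \cite{BG} identify the spinor bundles of $g_t$ and $g$ isometrically. The Dirac operator of $g_t$ then has first order coefficients that are smooth functions of $g_t$, and its zeroth order coefficient is in addition linear in $\nabla g_t$. Its derivative at $t=0$ is
\[
-\tfrac12\sum_ie_i\cdot\nabla_{k(e_i)}+\tfrac14(d\tr k-\diverg k)\cdot{}\,,
\]
where $(e_i)$ is an orthonormal frame and $(\diverg k)_j=\sum_i\nabla_ik_{ij}$. We conjugate by $(d\mathrm{vol}_{g_t}/d\mathrm{vol}_g)^{1/2}=1+\frac t4\tr k+O(t^2)$. This gives self-adjoint operators $D_t$ on a fixed $L^2$ space, with
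\begin{equation}\label{Ddot}
\dot D=-\tfrac12\sum_ie_i\cdot\nabla_{k(e_i)}-\tfrac14(\diverg k)\cdot{}\,.
\end{equation}
Put $P_t=D_t^2$. Then $\dot P=\dot P_k$ is linear in $k$ and $\ddot P$ is quadratic in $k$. Each term of either operator contains at most two derivatives in all, counting those on $k$ and those on the spinor.

Let $H_u(x,y)$ be the kernel of $e^{-uP}$, and let $\Pi$ be the projection onto $\ker P$. We use the following standard facts (\cite[Ch.~2, \S9.2, \S9.6]{BGV}, together with Borel's lemma).
\begin{itemize}
\item[(H1)] $H_u(x,y)=(4\pi u)^{-n/2}e^{-d(x,y)^2/4u}q(u,x,y)+r(u,x,y)$, with $q$ and $r$ smooth on $[0,\infty)\times M\times M$. Here $q$ is supported near the diagonal, $q(0,x,x)=I$, and $r$ vanishes to infinite order at $u=0$.
\item[(H2)] The kernel of $e^{-uP}-\Pi$ decays exponentially as $u\to\infty$, with all derivatives.
\item[(H3)] In a smooth family with kernel of constant dimension, $\Pi$ is smooth, (H1) and (H2) may be differentiated in the parameters, and Duhamel's formula holds.
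\end{itemize}
In particular $\cZ(s)$ is jointly smooth in $s$ and in the parameters of such a family. For large $\Real s$,
\begin{equation}\label{mellinheat}
\Hess\cZ(s)(k,k)=\frac1{\Gamma(S)}\int_0^\infty\tau^{s-1}\Theta(\tau)\,d\tau,\qquad
\Theta(\tau)=\partial_t^2\Tr e^{-\tau P_t}\big|_{t=0}.
\end{equation}

Fix a smooth function $\psi$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For given $\tau$, put $E_v=e^{-vP}-\psi(\tau)\Pi$. If $\ker D=0$, every term containing $\Pi$ may be ignored.

\begin{lemma}\label{lem:duhamel}
We have
\begin{align*}
\Theta(\tau)={}&2\tau\int_0^{\tau/2}\Tr\big(e^{-uP}\dot PE_{\tau-u}\dot P\big)\,du\\
&-\tau\Tr(\ddot PE_\tau)-2\tau\psi(\tau)\Tr\big((e^{-\tau P/2}-\Pi)\dot D\Pi\dot D\big).
\end{align*}
The last two terms contribute to \eqref{mellinheat} an entire family of differential operators of order at most $2$ and an entire family of smoothing operators, respectively.
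\end{lemma}

\begin{proof}
Duhamel's formula gives
\[
\Theta(\tau)=\tau\int_0^\tau\Tr\big(e^{-uP}\dot Pe^{-(\tau-u)P}\dot P\big)\,du-\tau\Tr(\ddot Pe^{-\tau P}),
\]
and the integrand is symmetric under $u\mapsto\tau-u$. It remains to collect the terms with $\Pi$. Since $D\Pi=0$, we have $\dot P\Pi\dot P=D\dot D\Pi\dot DD$ and $\Tr(\ddot P\Pi)=2\Tr(\dot D\Pi\dot D)$. Hence
\[
2\int_0^{\tau/2}\Tr\big(e^{-uP}\dot P\Pi\dot P\big)\,du-\Tr(\ddot P\Pi)=-2\Tr\big(e^{-\tau P/2}\dot D\Pi\dot D\big).
\]
Differentiating $D_t\Pi_t=0$ gives $\Pi\dot D\Pi=0$, and the formula follows.

By (H1) and (H2), $\Tr(\ddot PE_\tau)$ is the quadratic form of a differential operator of order at most $2$ in $k$. Its coefficients are $\tau^{-n/2-1}$ times functions that are smooth up to $\tau=0$ and decay exponentially. The resulting Mellin integrals have simple poles at $S=0,-1,\dots$, which $1/\Gamma(S)$ cancels. The last term is given by a smooth kernel that vanishes for $\tau\leq1$ and decays exponentially.
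\end{proof}

The first variation of the heat trace is $-\tau\Tr(\dot PE_\tau)$, because $\Pi\dot P\Pi=0$. So the same reasoning gives
\begin{equation}\label{gradient}
d\cZ(s)(k)=\DIP{G_s}{k}\qquad\text{with $G_s$ a smooth tensor field.}
\end{equation}

\section{Symbols defined by double Mellin integrals}

Let $\mathrm S^m$ be the usual Fr\'echet space of symbols of order $m$. Let $\chi(\xi)$ be a smooth function that vanishes near $0$ and equals $1$ for $|\xi|\geq1$. The indices $j,l,m$ in sums and Taylor expansions run over $0,1,2,\dots$.

\begin{lemma}\label{lem:mellin}
Let $b(h,\eps,\eta)$ be a Schwartz function on $\R\times[-1,1]\times\R^n$ such that, for some integer $\mu$,
\begin{equation}\label{parity}
b(-h,-\eps,\eta)=b(-h,\eps,-\eta)=(-1)^\mu b(h,\eps,\eta).
\end{equation}
Then
\[
I_a(\xi)=\int_0^\infty\!\!\int_0^1h^{a-1}\eps\,b(h,\eps,h\eps\xi)\,d\eps\,dh,\qquad\Real a>0,
\]
continues meromorphically to $a\in\C$. There are smooth functions $X_j$ and $Y_l$ of $\xi\neq0$, meromorphic in $a$ and homogeneous of degrees $-a-j$ and $-2-l$, with the following properties.
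\begin{itemize}
\item[(1)] If $a_0\in\C$, $L>0$, and neither $L$ nor $L-\Real a_0$ is an integer, then
\[
I_a-\chi\sum_{\Real a_0+j<L}X_j-\chi\sum_{2+l<L}Y_l
\]
is meromorphic near $a_0$ with values in $\mathrm S^{-L}$.
\item[(2)] This remainder and all $X_j$, $Y_l$ have only simple poles, contained in $\mu+2\Z$.
\item[(3)] For $\Real a<2$,
\[
X_0=\int_0^1\eps\Big(\int_0^\infty h^{a-1}b(0,\eps,h\eps\xi)\,dh\Big)d\eps,
\]
where the inner integral is continued analytically from $\Real a>0$.
\end{itemize}
If $b$ depends smoothly on a parameter $x$, all of this holds with $x$-derivatives.
\end{lemma}

\begin{proof}
For bounded $\xi$, $I_a(\xi)$ is the Mellin transform of a Schwartz function of $h$ that has parity $(-1)^\mu$ and depends smoothly on $\xi$. So it continues with simple poles in $\mu+2\Z$. For $\xi\neq0$, set
\[
\cM(w_1,w_2,w)=\int_0^\infty\!\!\int_0^1\!\!\int_0^\infty h^{w_1-1}\eps^{w_2-1}\rho^{w-1}\,b(h,\eps,\rho\xi)\,d\rho\,d\eps\,dh .
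\]
This is homogeneous of degree $-w$ in $\xi$. Integration by parts continues it to $\C^3$, with simple poles on the hyperplanes $w_1=-j$, $w_2=-l$ and $w=-m$. The residues are the Mellin transforms, in the remaining variables, of the Taylor coefficients of $b(h,\eps,\rho\xi)$ in $h$, $\eps$ and $\rho$, respectively. Integration by parts also shows that $\cM$ and its $\xi$-derivatives are $O(|w|^{-\infty})$ on $|\xi|=1$, uniformly when the real parts of the variables are bounded and we stay away from the poles.

Mellin inversion in $\rho$, evaluated at $\rho=h\eps$, gives
\[
I_a(\xi)=\frac1{2\pi i}\int_{\Real w=\delta}\cM(a-w,2-w,w)\,dw,\qquad0<\delta<\min(2,\Real a).
\]
Let $a\notin\Z$, and let $-X_j$ and $-Y_l$ be the residues of the integrand at its simple poles $w=a+j$ and $w=2+l$. Shifting the contour to the right yields
\begin{equation}\label{shift}
I_a=\sum_{\Real a+j<L}X_j+\sum_{2+l<L}Y_l+\frac1{2\pi i}\int_{\Real w=L}\cM(a-w,2-w,w)\,dw .
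\end{equation}
The right side makes sense for every $a\notin\Z$. By the residue theorem it does not depend on the choice of a line $\Real w=L>0$ free of poles, so it is holomorphic in $a$. Thus \eqref{shift} holds for the continuation of $I_a$ as well. On $|\xi|\geq1$ the integral is a symbol of order $-L$, holomorphic near $a_0$ even when $a_0\in\Z$. This proves (1), and the residue at $w=a$ is the expression in (3).

The function $X_j$ can have a pole only where $a+j=2+l$ or $a+j=-m$. These two cases exclude each other, so the poles are simple. The function $Y_l$ has at most simple poles, where $a+j=2+l$. The residue is a transform of the coefficient of $h^j\eps^l$ or of $h^j\rho^m$ in $b(h,\eps,\rho\xi)$. By \eqref{parity} this coefficient vanishes unless $j+l\equiv\mu$, respectively $j+m\equiv\mu$, modulo $2$. In both cases $a\in\mu+2\Z$, which proves (2). Every step commutes with differentiation in $x$.
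\end{proof}

\section{The stability operator of the zeta function: Proof of Theorem \ref{thm:symbol}}

On Euclidean space, the bilinear form $\Tr(e^{-uP}\dot P_ke^{-vP}\dot P_{k'})$ is translation invariant. It therefore equals $\DIP{Wk}{k'}$ for a Fourier multiplier $W(u,v,\xi)$. We write $\Psi^m$ for the pseudodifferential operators of order $m$ on $S^2M$, and $\Op$ for a fixed quantization of homogeneous symbols, cut off by $\chi$.

\begin{proposition}\label{prop:structure}
The decomposition $T_s=U_s+V_s$ of Theorem \ref{thm:symbol} exists. For $\Real S<-1$, the term of degree $n-2s$ in the symbol of $U_s$ is
\begin{equation}\label{flat}
u_s(x,\xi)=\int_0^1\Big(\frac1{\Gamma(S)}\int_0^\infty\tau^{s+1}\,W\big(\theta\tau,(1-\theta)\tau,\xi\big)\,d\tau\Big)d\theta .
\end{equation}
Here $W$ is computed on $(T_xM,g_x)$, and the inner integral is continued analytically from large $\Real s$. If $n\geq3$, then $T_s-\Op(u_s)$ is holomorphic near $s=0$ with values in $\Psi^{n-1/2}$.
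\end{proposition}

\begin{proof}
The last two terms in Lemma \ref{lem:duhamel} go into $V_s$. We polarize the first term as $\Tr(e^{-uP}\dot P_kE_v\dot P_{k'})$, where $u+v=\tau$ and $u\leq v$, and symmetrize at the end. By a partition of unity we may assume that $k$ and $k'$ are supported either in disjoint compact sets or in a compact subset of one small chart. In the first case the relevant part of $H_u$ is $O(u^\infty)$. Since $u\leq v$ and $E_v$ decays exponentially, this part contributes an entire family of smoothing operators.

In a chart, let $\dot P_k$ and the transpose of $\dot P_{k'}$ act on the two variables of the kernel $E_v(y,x)$. In components, the trace becomes a finite sum of terms
\[
\iint\partial^{\alpha'}k'(x)\,\kappa(x,y)\,\partial^\alpha k(y)\,dx\,dy,\qquad
\kappa(x,y)=\phi(x,y)\,H_u(x,y)\,\partial^\gamma E_v(y,x).
\]
Here $\phi$ is smooth with compact support, $\partial^\gamma$ acts on both variables, and
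\[
\mu:=|\alpha|+|\alpha'|\leq4-|\gamma| .
\]
No derivative falls on $H_u$.

\emph{Rescaling.} By (H1), for any such $\phi$ and $\gamma$ the function
\begin{equation}\label{rescaled}
|h|^nh^{|\gamma|}\,(\phi\,\partial^\gamma H_{h^2})(x,x-hZ)
\end{equation}
extends smoothly across $h=0$, with values in the Schwartz functions of $Z$. At $h=0$ it is $\phi(x,x)$ times the same derivative of the Euclidean heat kernel of $g_x$ at time $1$. Indeed, $d(x,x-hZ)^2/h^2$ is smooth and bounded below by a positive multiple of $|Z|^2$, and each derivative costs a factor $1/h$. The term coming from $r$ is $O(h^\infty)$ and is supported where $|Z|=O(1/|h|)$. The same holds with the two arguments of the heat kernel exchanged.

Now put $\tau=h^2$, $u=\eps^2h^2/2$ and $v=(1-\eps^2/2)h^2$, where $|\eps|\leq1$, and define
\[
\tilde b(h,\eps,x,Z)=|\eps h|^n\,|h|^nh^{4-\mu}\,\kappa(x,x-\eps hZ).
\]
Apply \eqref{rescaled} to $H_u$ at the scale $\eps h/\sqrt2$, and to $\partial^\gamma E_v$ at the scale $h\sqrt{1-\eps^2/2}$. Recall that $E_v=H_v$ for $|h|\leq1$. The first factor is smooth with values in the Schwartz functions of $Z$. The second is smooth, and its derivatives grow at most polynomially in $Z$. What is left over is the nonnegative power $h^{4-\mu-|\gamma|}$. As $|h|\to\infty$, the seminorms of the first factor grow at most polynomially, while the second decays exponentially by (H2).

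Thus $\tilde b$ is a Schwartz function of $(h,\eps,Z)$, and its Fourier transform $b$ in $Z$ is a Schwartz function of $(h,\eps,\eta)$. It satisfies \eqref{parity}, because $u$, $v$ and $\eps hZ$ are unchanged when $h$ changes sign together with $\eps$ or with $Z$.

\emph{The two expansions.} For $h,\eps>0$, the operator with kernel $\kappa$ has symbol
\[
\int e^{-iz\cdot\xi}\kappa(x,x-z)\,dz=h^{\mu-4-n}\,b(h,\eps,x,h\eps\xi).
\]
We have $2\tau^s\,du\,d\tau=4h^{2s+3}\eps\,d\eps\,dh$. Hence, for large $\Real s$, our term contributes to \eqref{mellinheat} the operator
\[
(-\partial)^{\alpha'}\circ\frac4{\Gamma(S)}\,I_{2S+\mu}(x,-i\partial)\circ\partial^\alpha .
\]
By Lemma \ref{lem:mellin}, this continues to a sum of classical operators of orders $-2S=n-2s$ and $\mu-2\leq2$. The poles are simple and occur only at $S\in\Z$, so $1/\Gamma(S)$ removes those with $S\leq0$. Summing and symmetrizing gives $T_s=U_s+V_s$, and $\Hess\cZ(s)(k,k)=\DIP{T_sk}{k}$ by analytic continuation.

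Only the terms $X_0$ contribute to $u_s$. All other homogeneous terms have degree with real part at most $\max(n-2\Real s-1,2)$. For $n\geq3$ and $s$ near $0$ this is less than $n-\frac12$, so the last assertion follows from Lemma \ref{lem:mellin}(1).

Finally, if $\Real S<-1$ then $\Real(2S+\mu)<2$, so Lemma \ref{lem:mellin}(3) applies. It involves only $b$ at $h=0$. There the terms with $\mu+|\gamma|<4$ vanish, the coefficients are frozen at $x$, and the heat kernels are Euclidean. In coordinates orthonormal at $x$ and an orthonormal spin frame, we therefore get exactly the function $b$ of Euclidean space, where $b$ does not depend on $h$. Undoing the substitution gives \eqref{flat} with $2\int_0^{1/2}d\theta$ in place of $\int_0^1d\theta$. Transposition exchanges $u$ and $v$, so symmetrizing gives \eqref{flat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symbol}]
Let $\Real S<-1$.

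\emph{Gauge directions.} Flows of vector fields preserve the spin structure, so $d\cZ_{g'}(s)(L_Xg')=0$ for every $g'$ near $g$. Differentiating in $g'$ and using \eqref{gradient} gives
\[
\DIP{T_sL_Xg}{k}=-\DIP{G_s}{L_Xk}.
\]
So $X\mapsto T_sL_Xg$ is a differential operator of order at most one. Since $n-2\Real s>2$, its symbol of degree $n-2s+1$ is $iu_s(x,\xi)(\xi\otimes X+X\otimes\xi)$, and this must vanish. The tensors $\xi\otimes X+X\otimes\xi$ form the orthogonal complement of $\{K:K\xi=0\}$. As $T_s$ is symmetric, it remains to compute $\langle u_sK,\bar K\rangle$ for complex symmetric $K$ with $K\xi=0$.

\emph{Transverse directions.} On $\R^n$, the operator $D$ has symbol $\sigma(p)=ip\,\cdot\,$. This is Hermitian for real $p$, and $\sigma(p)\sigma(p')+\sigma(p')\sigma(p)=2\langle p,p'\rangle$. Let $k=Ke^{i\xi\cdot x}$, so that $\diverg k=0$. By \eqref{Ddot}, $\dot P_k=D\dot D+\dot DD$ takes a plane wave of frequency $p$ to one of frequency $p+\xi$, multiplied by the matrix
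\[
m(p)=-\tfrac12\big(\sigma(p+\xi)\sigma(Kp)+\sigma(Kp)\sigma(p)\big)=-\langle Kp,p\rangle-\tfrac12\sigma(\xi)\sigma(Kp).
\]
The last product is traceless, since $\langle\xi,Kp\rangle=0$. Hence
\[
\tr m(p)^*m(p)=2^\nu\big(|\langle Kp,p\rangle|^2+\tfrac14|\xi|^2|Kp|^2\big).
\]
Since $\dot P_{\bar k}=\dot P_k^*$, we have
\[
\langle W(u,v,\xi)K,\bar K\rangle=(2\pi)^{-n}\int e^{-u|p+\xi|^2-v|p|^2}\tr m(p)^*m(p)\,dp .
\]
Put $u=\theta\tau$, $v=(1-\theta)\tau$ and $\omega=\theta(1-\theta)$. The exponent is $-\tau|p+\theta\xi|^2-\omega\tau|\xi|^2$, and translating $p$ along $\xi$ does not change $m(p)$. For a centered Gaussian vector $p$ with covariance $I/2\tau$, the means of $|\langle Kp,p\rangle|^2$ and $|Kp|^2$ are $(|\tr K|^2+2|K|^2)/4\tau^2$ and $|K|^2/2\tau$. Therefore
\[
\tau^2\langle WK,\bar K\rangle=2^{\nu-2}(4\pi\tau)^{-n/2}e^{-\omega\tau|\xi|^2}\Big\{|\tr K|^2+\big(2+\tfrac12\tau|\xi|^2\big)|K|^2\Big\}.
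\]
The $\tau$-integral in \eqref{flat} is now a Gamma integral, and
\[
\langle u_sK,\bar K\rangle=2^{\nu-2}(4\pi)^{-n/2}|\xi|^{-2S}\int_0^1\omega^{-S}\Big\{|\tr K|^2+\Big(2+\frac S{2\omega}\Big)|K|^2\Big\}\,d\theta .
\]
Euler's Beta integral gives
\[
\int_0^1\omega^{-S}d\theta=\frac{\Gamma(1-S)^2}{\Gamma(2-2S)},\qquad
\frac S2\int_0^1\omega^{-S-1}d\theta=(2S-1)\int_0^1\omega^{-S}d\theta .
\]
Thus $\langle u_sK,\bar K\rangle=C(s)|\xi|^{n-2s}\{(2S+1)|K|^2+|\tr K|^2\}$, and $2S+1=2s-n+1$.
\end{proof}

\section{Gauge breaking and a G\aa rding inequality}

From now on $n\geq3$. The orthogonal projections onto the transverse and the transverse traceless tensors are
\[
\PT K=\Pi_\xi^\perp K\Pi_\xi^\perp,\qquad
\PTT K=\PT K-\frac{\tr\PT K}{n-1}\,\Pi_\xi^\perp .
\]
In these terms, Theorem \ref{thm:symbol} says that
\begin{equation}\label{usproj}
u_s=C(s)|\xi|^{n-2s}\big(2s\,\PT-(n-1)\,\PTT\big).
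\end{equation}

The tensor $K-\PT K$ is a linear function of $K\xi$. So there is a real classical operator $A'$ of order $-1$ such that $A=I-A'\diverg$ has leading symbol $\PT$. Let $B'$ be a real classical operator of order $0$, from functions to tensors, with leading symbol $\Pi_\xi^\perp/(n-1)$. Then $B=(I-B'\tr)A$ has leading symbol $\PTT$. We do not need $A$ and $B$ to be projections. We only use that
\[
Ak=k\ \text{ if }\diverg k=0,\qquad Bk=k\ \text{ if }\diverg k=0\text{ and }\tr k=0 .
\]

Let $\Lambda=(1+\nabla^*\nabla)^{1/2}$ on $S^2M$, and put $\|k\|_r=\|\Lambda^rk\|_{L^2}$. By Seeley's theorem (\cite{Se}, \cite[\S11]{Sh}), the powers $\Lambda^z$ form a holomorphic family of classical operators with leading symbols $|\xi|^z$. By \eqref{stable}, $\Hess\zeta(s)=\frac{\Gamma(S)}{\Gamma(s)}\Hess\cZ(s)$. The function $c(s)=C(s)\Gamma(S)/\Gamma(s)$ is holomorphic near $0$ and real for real $s$. So Proposition \ref{prop:structure} and \eqref{usproj} give, for $s$ near $0$,
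\begin{equation}\label{model}
\begin{split}
\Hess\zeta(s)(k,k)={}&2s\,c(s)\DIP{\Lambda^{n-2s}Ak}{Ak}\\
&-(n-1)c(s)\DIP{\Lambda^{n-2s}Bk}{Bk}+\DIP{R_sk}{k},
\end{split}
\end{equation}
where $R_s$ is holomorphic with values in $\Psi^{n-1/2}$. In particular the quadratic forms of $R_0$ and $R_0'$ are $O(\|k\|_{n/2-1/4}^2)$.

Since $C(0)>0$, the signs are those of the Gamma factors:
\begin{equation}\label{signs}
\begin{aligned}
n&=2\nu: &\quad c(0)&=(-1)^\nu C(0)/\nu!\,,\\
n&=2\nu+1: &\quad c(0)&=0,\quad c'(0)=\Gamma(-n/2)\,C(0)\ \text{ has sign }(-1)^{\nu+1}.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:garding}
There are constants $\delta,C_1>0$ such that, for all $k\in\cS$,
\begin{equation}\label{garding}
(-1)^\nu\Hess\zeta'(0)(k,k)\geq\delta\|k\|_{n/2}^2-C_1\|k\|_{n/2-1/4}^2 .
\end{equation}
\end{proposition}

\begin{proof}
Differentiate \eqref{model} at $s=0$ and use $Ak=k$. This gives
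\[
(-1)^\nu\Hess\zeta'(0)(k,k)=2|c(0)|\,\|k\|_{n/2}^2+\DIP{f(\Lambda)Bk}{Bk}+O\big(\|k\|_{n/2-1/4}^2\big),
\]
where
\[
f(\lambda)=(n-1)\lambda^n\big(2|c(0)|\log\lambda-(-1)^\nu c'(0)\big).
\]
If $n$ is odd, then $Bk=k$ and $f(\lambda)=(n-1)|c'(0)|\lambda^n$ by \eqref{signs}, so \eqref{garding} follows. If $n$ is even, then $c(0)\neq0$, so $f$ is bounded below on $[1,\infty)$. As $B$ is bounded on $L^2$, the middle term is at least $-\mathrm{const}\cdot\|k\|_0^2$. The first term then gives \eqref{garding}.
\end{proof}

\section{End of the proof of Theorem \ref{thm:extremal}}

\begin{proof}[Proof of Theorem \ref{thm:extremal}]
Put $F=(-1)^\nu\zeta'(0)$. Stationarity means that $dF=\lambda\,d\Vol$ at $g$, for some $\lambda\in\R$. Let $g_t$ be a curve of constant volume with $g_0=g$ and $\dot g_0=k\in\cS$. Along it, $F$ differs by a constant from $F-\lambda\Vol$, whose differential vanishes at $g$. Hence $\partial_tF(g_t)|_{t=0}=0$ and
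\[
\partial_t^2F(g_t)\big|_{t=0}=\Hess F(k,k)-\lambda\Hess\Vol(k,k)\geq\delta\|k\|_{n/2}^2-C_2\|k\|_{n/2-1/4}^2 .
\]
Here we used \eqref{garding} and $\Hess\Vol(k,k)=O(\|k\|_0^2)$. The constant $C_2$ does not depend on the curve.

Let $\cV$ be the sum of the eigenspaces of $\Lambda$ with eigenvalue at most $(2C_2/\delta)^2$. It is finite-dimensional and consists of smooth tensors. For $k\in\cV^\perp$ we have $C_2\|k\|_{n/2-1/4}^2\leq\frac\delta2\|k\|_{n/2}^2$. So the second derivative is positive whenever $0\neq k\in\cS\cap\cV^\perp$, and $F(g_t)$ has a strict local minimum at $t=0$. Since $\det D^2=e^{-\zeta'(0)}$, the function $(-1)^\nu\det D^2_{g_t}$ has a strict local maximum there.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:zeta}]
If $\diverg k=0$ and $\tr k=0$, then \eqref{model} at $s=0$ and \eqref{signs} give
\[
-(-1)^\nu\Hess\zeta(0)(k,k)=(n-1)|c(0)|\,\|k\|_{n/2}^2+O\big(\|k\|_{n/2-1/4}^2\big).
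\]
The preceding argument now applies to $F=-(-1)^\nu\zeta(0)$.
\end{proof}

\begin{remark}
For even $n$, the argument of \cite{Mo} uses hypoellipticity of type $(1,0)$ for a symbol of the form $p=I+(\alpha\log|\xi|+\beta)\PTT$ with $\alpha>0$. This requires $p^{-1}\partial_\xi p=O(|\xi|^{-1})$. That estimate fails by a factor $\log|\xi|$, because $p^{-1}$ is the identity on the kernel of $\PTT$ and $(I-\PTT)\partial_\xi\PTT\neq0$. The proof of Proposition \ref{prop:garding} never inverts this symbol, so the difficulty does not arise.
\end{remark}

\begin{thebibliography}{KLV}

\bibitem[BG]{BG}
J.-P. Bourguignon, P. Gauduchon, \emph{Spineurs, op\'erateurs de Dirac et variations de m\'etriques}, Comm. Math. Phys. \textbf{144} (1992), 581--599.

\bibitem[BGV]{BGV}
N. Berline, E. Getzler, M. Vergne, \emph{Heat kernels and Dirac operators}, Grundlehren Math. Wiss. \textbf{298}, Springer, 1992.

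\bibitem[Br]{Br}
T. P. Branson, \emph{The functional determinant}, Lecture Notes Series \textbf{4}, Seoul National University, 1993.

\bibitem[BS]{BS}
J. Br\"uning, R. Seeley, \emph{Regular singular asymptotics}, Adv. Math. \textbf{58} (1985), 133--148.

\bibitem[BV]{BV}
A. O. Barvinsky, G. A. Vilkovisky, \emph{Covariant perturbation theory (II). Second order in the curvature. General algorithms}, Nuclear Phys. B \textbf{333} (1990), 471--511.

\bibitem[CY]{CY}
S.-Y. A. Chang, P. C. Yang, \emph{Extremal metrics of zeta function determinants on $4$-manifolds}, Ann. of Math. \textbf{142} (1995), 171--212.

\bibitem[CZ]{CZ}
A. Codello, O. Zanusso, \emph{On the non-local heat kernel expansion}, arXiv:1203.2034.

\bibitem[GG]{GG}
D. Grieser, M. J. Gruber, \emph{Singular asymptotics lemma and push-forward theorem}, arXiv:math/0009161.

\bibitem[KLV]{KLV}
M. A. Kurkov, F. Lizzi, D. Vassilevich, \emph{High energy bosons do not propagate}, arXiv:1312.2235.

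\bibitem[Me]{Me}
R. B. Melrose, \emph{The Atiyah--Patodi--Singer index theorem}, A K Peters, 1993.

\bibitem[M\o]{Mo}
N. M. M\o ller, \emph{Extremal metrics for spectral functions of Dirac operators in even and odd dimensions}, arXiv:0705.3857.

\bibitem[M\O]{MO}
N. M. M\o ller, B. \O rsted, \emph{Rigidity of conformal functionals on spheres}, arXiv:0902.4067.

\bibitem[Ok1]{Ok1}
K. Okikiolu, \emph{Critical metrics for the determinant of the Laplacian in odd dimensions}, Ann. of Math. \textbf{153} (2001), 471--531.

\bibitem[Ok2]{Ok2}
K. Okikiolu, \emph{Hessians of spectral zeta functions}, Duke Math. J. \textbf{124} (2004), 517--570.

\bibitem[OPS]{OPS}
B. Osgood, R. Phillips, P. Sarnak, \emph{Extremals of determinants of Laplacians}, J. Funct. Anal. \textbf{80} (1988), 148--211.

\bibitem[OW]{OW}
K. Okikiolu, C. Wang, \emph{Hessian of the zeta function for the Laplacian on forms}, Forum Math. \textbf{17} (2005), 105--131.

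\bibitem[Se]{Se}
R. T. Seeley, \emph{Complex powers of an elliptic operator}, Proc. Sympos. Pure Math. \textbf{10}, Amer. Math. Soc., 1967, 288--307.

\bibitem[Sh]{Sh}
M. A. Shubin, \emph{Pseudodifferential operators and spectral theory}, 2nd edition, Springer, 2001.

\end{thebibliography}

\end{document}
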